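# Lengths of cyclic modules over domains with the restricted minimum condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camillo and Krause asked whether a ring must be right noetherian if all its proper cyclic right modules are artinian. We show that the answer is negative, and that the lengths of these modules admit no bound. For any field $F$ and any ordinal $\tau\ge 1$ we construct an $F$-algebra which is a domain with this property and has a cyclic uniserial module of length $\tau+1$. The construction resembles an operator method of Shelah and Trlifaj. The same algebras answer Faith's question on rings whose cyclic modules have $\Sigma$-injective hulls. We also realize any two successor ordinals as the right and left Krull dimensions of an Ore domain.

---

By the Hopkins–Levitzki theorem, the minimum condition on right ideals implies the maximum condition. Cohen [Co] showed that for a commutative ring it is enough to assume the minimum condition in the proper factor rings.

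The one-sided version of Cohen's hypothesis is the *right restricted minimum condition*: $R/A$ is artinian for every non-zero right ideal $A$. It holds in all hereditary noetherian domains [W], [Ch]. A ring that satisfies it and is not right artinian is a right Ore domain [O].

The maximum condition can also be recognized from injective modules: $R$ is right noetherian iff every injective right module is $\Sigma$-injective. Faith [F2] studied what remains when this is assumed only for the injective hulls of cyclic modules.

These results lead to two problems, posed by Camillo and Krause [CK] and by Faith [F2], respectively:

(1) Is every ring with the right restricted minimum condition right noetherian?

(2) Is $R$ right noetherian if the injective hull of every cyclic right $R$-module is $\Sigma$-injective?

Problem (1) dates from the early 1970s. It is studied in [Sh] and discussed in the monograph [JST]. The answer is positive for right bounded rings. The answer to (2) is positive for commutative rings and for rings with finitely many simple modules [F2]. To our knowledge, both problems have remained open in general.

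Parts of a possible counterexample to (1) are known. Artinian modules can have uncountable length [H], and there are cyclic artinian modules without a composition series over free algebras [C1]. There are also two-sided Ore domains that are noetherian on one side only [CS]. Problem (1), however, requires control of *all* cyclic modules over a domain.

We give a negative answer to both problems with the same rings. The main result is the following.

**Theorem 2.8.** *Let $F$ be a field and $\tau\geq 1$ an ordinal. There is an $F$-algebra $R$ of cardinality at most $\max(|F|,|\tau|,\aleph_0)$ such that*

*(i) $R$ is a left noetherian, left and right Ore domain;*

*(ii) $R/A$ is artinian for every non-zero right ideal $A$;*

*(iii) one of these modules $R/A$ is uniserial of length $\tau+1$.*

*If $\tau$ is infinite, then $R$ is not right noetherian. If $\tau$ is a regular infinite cardinal, then $R$ has a maximal right ideal that cannot be generated by fewer than $\tau$ elements.*

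The construction resembles one of Shelah and Trlifaj [ST, §2], who used theirs to build uniform modules of prescribed uncountable dimension. They first fix the intended chain of subspaces. They then generate the ring by operators that move basis vectors along the chain in one direction only. There are enough operators to take any non-zero vector to every sufficiently distant basis vector, so the chain controls all submodules.

This method produces one module, over an algebra with many zero divisors. Ours differs from it in two ways. First, a central parameter $t$ makes the chain periodic, as in a hereditary order. Second, we replace each operator by a small generic perturbation. The perturbed operators generate a division ring, yet they approximate the original ones well enough to leave the submodules unchanged. The one prescribed chain then accounts for every proper cyclic module.

Section 1 fixes terminology and states the results that we quote. The construction occupies Section 2. Section 3 answers (2) and computes Krull dimensions. Section 4 gives a second, elementary counterexample to (1), which is limited to countable lengths but is a union of noetherian PI rings.

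## 1. The restricted minimum condition

Rings are associative with unit, and subrings contain the unit. Modules are right modules unless we say otherwise.

**Definition 1.1.** An $R$-module is *proper cyclic* if it is isomorphic to $R/A$ for a non-zero right ideal $A$. A module is *uniserial of length $\sigma$*, where $\sigma$ is an ordinal, if its lattice of submodules is isomorphic to $\sigma+1$.

Such a module is artinian. If it is cyclic and non-zero, then it has a maximal submodule, so $\sigma$ is a successor. Thus Theorem 2.8 realizes all the infinite lengths that could possibly occur.

Some authors impose the restricted minimum condition only on essential right ideals. For right Ore domains the two versions coincide.

**Definition 1.2.** A module $Q$ is *$\Sigma$-injective* if every direct sum of copies of $Q$ is injective. A ring is *right CSI* if the injective hull of each cyclic module is $\Sigma$-injective.

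We will use Faith's criterion [F1]: an injective module $Q$ is $\Sigma$-injective iff the right ideals that are annihilators of subsets of $Q$ satisfy the ascending chain condition.

The following positive results indicate what a counterexample has to avoid.

**Theorem 1.3.** *A ring $R$ is right noetherian in each of the following cases.*

*(i) $R$ satisfies the right restricted minimum condition, and every non-zero right ideal contains a non-zero two-sided ideal.*

*(ii) $R$ is right CSI, and it is commutative or has only finitely many simple modules up to isomorphism.*

*Proof.* In case (i), each proper cyclic module is a cyclic module over a right artinian factor ring, so it is noetherian. Case (ii) is proved in [F2]. ∎

Our remaining tool is Cohn's free field. Let $F\langle Z\rangle$ be the free algebra on a set $Z$ over a field $F$. An $r\times r$ matrix over it is *full* if it is not the product of an $r\times(r-1)$ matrix and an $(r-1)\times r$ matrix.

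**Theorem 1.4** (Cohn [C2, §7.5]). *There is a division $F$-algebra $F\langle\!\langle Z\rangle\!\rangle$, containing $F\langle Z\rangle$ and generated by it as a division ring, over which every full matrix is invertible. Any ring homomorphism from $F\langle Z\rangle$ that takes all full matrices to invertible matrices extends uniquely to $F\langle\!\langle Z\rangle\!\rangle$.*

In particular, automorphisms of $F\langle Z\rangle$ extend to $F\langle\!\langle Z\rangle\!\rangle$. Note also that a matrix is full whenever some homomorphism to a division ring makes it invertible.

## 2. Realization of the lengths

Let $I$ be a non-empty linearly ordered set and $E$ a division ring. Let $t$ be a central indeterminate, and put
$$O=E[[t]],\qquad K=E((t)).$$

**Definition 2.1.** Let $a=(a_{ij})$ be an $I\times I$ matrix over $K$. A finite set $D\subseteq I$ is a *support* of $a$ if

- $a_{ij}=0$ whenever $i\ne j$ and $(i,j)\notin D\times D$, and
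- $a_{ii}\in O$ for all $i\notin D$.

The matrices with support $D$ form a ring isomorphic to $M_D(K)\times\prod_{i\notin D}O$. Let $\mathcal A$ be the directed union of these rings, and put
$$\Lambda=\{a\in\mathcal A\mid a_{ij}\in O\text{ for all } i,j,\ \text{ and } a_{ij}\in tO\text{ for } i<j\}.$$

For finite $D\subseteq I$ and $n\geq1$, let $U(D,n)$ consist of those $u\in\mathcal A$ such that

- all entries of $u$ lie in $O$,
- all off-diagonal entries lie in $tO$, and
- $u_{ij}\in t^nO$ whenever $i\in D$ or $j\in D$.

We write $e_{ij}$ for the matrix units and put $e_D=\sum_{i\in D}e_{ii}$. The set $\Lambda$ is a subring of $\mathcal A$. For finite $I$ it is a standard hereditary order, cf. [Re, §39].

**Lemma 2.2.** *The sets $U(D,n)$ form a basis of neighbourhoods of zero for a Hausdorff ring topology on $\mathcal A$. The subring $\Lambda$ is open.*

*Proof.* These sets form a downward directed family of additive subgroups of $\Lambda$ with zero intersection. Each of them is closed under multiplication.

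Let $c\in\mathcal A$. Choose a support $C$ of $c$ and $m\ge0$ such that all entries of $t^mc$ lie in $O$. Let $D\supseteq C$ and $u\in U(D,n+m)$. The rows of $cu$ indexed by $C$ have entries in $t^nO$. Every other row of $cu$ is a left $O$-multiple of the corresponding row of $u$. So $cu\in U(D,n)$. In the same way, $uc\in U(D,n)$. ∎

Let $P$ be the left $K$-space with basis $\{x_i\mid i\in I\}$. We regard its elements as rows, so that $P$ is a right $\Lambda$-module. For $n\in\mathbb Z$, put
$$W_n=\bigoplus_{i\in I}t^nOx_i,\qquad L=W_0/W_1 .$$
Each $W_n$ is a submodule, and multiplication by $t^n$ gives $L\cong W_n/W_{n+1}$. For an initial segment $J$ of $I$, let $L_J$ be the $E$-span in $L$ of the images of the $x_i$ with $i\in J$.

**Lemma 2.3.** *The $\Lambda$-module $P$ is uniserial. The submodules of $L$ are exactly the $L_J$. The simple subquotients of $L$ are the modules*
$$S_i=L_{\{j\mid j\le i\}}/L_{\{j\mid j<i\}}\qquad(i\in I),$$
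*and they are pairwise non-isomorphic.*

*Proof.* By the definition of $\Lambda$,
$$t^nx_i\Lambda=\bigoplus_{j\le i}t^nOx_j\ \oplus\ \bigoplus_{j>i}t^{n+1}Ox_j .$$
So $t^nx_i\Lambda\subseteq t^mx_j\Lambda$ iff either $n>m$, or $n=m$ and $i\le j$. In particular, these submodules form a chain.

Let $0\ne v\in P$. Write $v=\sum_j t^{n_j}u_jx_j$, a finite sum in which the $u_j$ are units of $O$. Since $u_j^{-1}e_{jj}\in\Lambda$, we have $t^{n_j}x_j\in v\Lambda$. So $v\Lambda$ is the largest of the finitely many modules $t^{n_j}x_j\Lambda$.

Every submodule is a union of cyclic ones. This proves that $P$ is uniserial, and gives the descriptions of the submodules and simple subquotients of $L$. Finally, $e_{ii}$ acts as the identity on $S_i$ and as zero on $S_j$ for $j\neq i$. ∎

The next proposition transfers this chain from $\Lambda$ to a domain.

**Proposition 2.4.** *Let $\Delta$ be a dense division subring of $\mathcal A$, and put $R=\Delta\cap\Lambda$.*

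*(i) $R$ is a left and right Ore domain with division ring of fractions $\Delta$.*

*(ii) The $R$-submodules of $L$ are exactly the $L_J$. The $S_i$ are pairwise non-isomorphic simple $R$-modules.*

*(iii) Every proper cyclic $R$-module has a finite series of submodules whose factors are isomorphic to subquotients of $L$.*

*(iv) For each $i\in I$, the module $x_i\Lambda/W_2$ is a proper cyclic $R$-module, and its $R$-submodules are $\Lambda$-submodules. It contains $W_1/W_2\cong L$.*

*Proof.* Each $U(D,n)\setminus\{0\}$ is open and non-empty, so it meets $\Delta$. Hence every neighbourhood of zero contains a non-zero element of $R$.

(i) Let $d\in\Delta$. There is a neighbourhood $U$ of zero with $dU\cup Ud\subseteq\Lambda$. For $0\neq a\in R\cap U$, both $da$ and $ad$ lie in $R$.

(ii) and (iv). Call a $\Lambda$-module *discrete* if each of its elements has an open annihilator. Since $\Lambda$ is open, $R$ is dense in $\Lambda$. So on any finite subset of a discrete module, each element of $\Lambda$ acts in the same way as some element of $R$. It follows that the $R$-submodules of a discrete module are $\Lambda$-submodules, and that $R$-homomorphisms between discrete modules are $\Lambda$-linear.

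Each $P/W_n$ is discrete. Indeed, if $v\in W_{-m}$ has all its non-zero coordinates in $D$, and $n+m\geq1$, then $vU(D,n+m)\subseteq W_n$. Subquotients of discrete modules are discrete, so (ii) follows from Lemma 2.3.

The module $x_i\Lambda/W_2$ is generated over $R$ by $x_i+W_2$. The annihilator of this element in $R$ is non-zero by the first paragraph. Since $W_1\subseteq x_i\Lambda$, we obtain (iv).

(iii) It is enough to consider $R/aR$ for $0\ne a\in R$. The element $a$ is a unit of $\mathcal A$, so $a\Lambda$ is open, and therefore $R+a\Lambda=\Lambda$. If $r=a\lambda$ with $r\in R$ and $\lambda\in\Lambda$, then $\lambda=a^{-1}r\in\Delta\cap\Lambda=R$. So $R\cap a\Lambda=aR$, and
$$R/aR\cong\Lambda/a\Lambda$$
as $R$-modules.

Let $D$ be a support of $a^{-1}$. Then $a^{-1}(1-e_D)\in\Lambda$, and $t^na^{-1}e_D\in\Lambda$ for large $n$. So $a\Lambda$ contains $1-e_D$ and $t^ne_D$. Since $e_{ii}\Lambda\cong x_i\Lambda$, the module $\Lambda/a\Lambda$ is a homomorphic image of
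$$\bigoplus_{i\in D}x_i\Lambda/t^nx_i\Lambda .$$
Each of these finitely many summands is a subquotient of $W_0/W_{n+1}$. The latter module has a series of $n+1$ factors isomorphic to $L$. ∎

It remains to find $\Delta$. We do so for a particular choice of $E$.

**Definition 2.5.** Let $F$ be a field. Let $\Sigma$ be the set of all triples $s=(D,n,M)$, where $D\subseteq I$ is finite, $n\ge1$, and $M$ is a $D\times D$ matrix over $F[t,t^{-1}]$. For each such $s$, take distinct indeterminates
$$y_{s,i,j}\quad (i,j\in D),\qquad y_{s,i,i}\quad(i\in I\setminus D).$$
Let $Y$ be the set of all these indeterminates, and put $E=F\langle\!\langle Y\rangle\!\rangle$. Define $T_s\in\mathcal A$ by
$$(T_s)_{ij}=\begin{cases}M_{ij}+t^ny_{s,i,j}&\text{if } i,j\in D,\\ y_{s,i,i}&\text{if } i=j\notin D,\\ 0&\text{otherwise.}\end{cases}$$

If we extend $M$ by zeros to an $I\times I$ matrix, then
$$T_s-M\in U(D,n).\tag{$*$}$$

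**Lemma 2.6.** *There is a division subalgebra $\Delta$ of $\mathcal A$ which is generated, as a division ring, by $F$ and the elements $T_s$, $s\in\Sigma$.*

*Proof.* Let $Z=\{z_s\mid s\in\Sigma\}$, and map $F\langle Z\rangle$ to $\mathcal A$ by $z_s\mapsto T_s$. By Theorem 1.4, it suffices to show that the image $G(T)$ of any full $r\times r$ matrix $G$ is invertible over $\mathcal A$. We can then take for $\Delta$ the image of $F\langle\!\langle Z\rangle\!\rangle$.

Only finitely many $z_s$ occur in $G$. Let $C$ be the union of the first components of the corresponding triples $s$. Then $G(T)$ decomposes into a block $G_C$ of size $r|C|$ and, for each $i\notin C$, a block $G_i$ of size $r$. We must show that $G_C$ is invertible over $K$ and that each $G_i$ is invertible over $O$.

Define an $F$-algebra homomorphism $\psi\colon F\langle Y\rangle\to F\langle Z\rangle$ as follows. For $s=(D,n,M)$, put
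$$\psi(y_{s,i,j})=\delta_{ij}z_s-M_{ij}(1)\quad(i,j\in D),\qquad \psi(y_{s,i,i})=z_s\quad(i\notin D),$$
where $M_{ij}(1)$ is the value at $t=1$.

The block $G_i$ is a matrix over $F\langle Y\rangle$, and $\psi(G_i)=G$. So $G_i$ is full. It is therefore invertible over $E\subseteq O$.

The block $G_C$ has entries in $E[t,t^{-1}]$, and its value $G_C(1)$ is a matrix over $F\langle Y\rangle$. For each $z_s$ occurring in $G$, setting $t=1$ and applying $\psi$ turns the $C\times C$ block of $T_s$ into $z_s$ times the identity matrix. So, after reordering rows and columns, $\psi(G_C(1))$ is a direct sum of copies of $G$. This matrix is invertible over $F\langle\!\langle Z\rangle\!\rangle$. Hence $G_C(1)$ is full, and so it is invertible over $E$.

Assume that $G_C$ is singular over $K$. Then it is singular over the division ring of fractions of the Ore domain $E[t]$, which is a subring of $K$. So $wG_C=0$ for a non-zero row $w$ over $E[t]$. After dividing by a power of the central element $t-1$, we may assume that $w(1)\neq0$. But $w(1)G_C(1)=0$, a contradiction. ∎

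**Lemma 2.7.** *$\Delta$ is dense in $\mathcal A$.*

*Proof.* Let $\overline\Delta$ be the closure of $\Delta$. It is a subring of $\mathcal A$. By $(*)$, it contains every matrix over $F[t,t^{-1}]$ with only finitely many non-zero entries.

Fix $o\in I$, and put
$$H=\{h\in K\mid he_{oo}\in\overline\Delta\}.$$
This is a $t$-adically closed subring of $K$ containing $F[t,t^{-1}]$. Multiplication by matrix units shows that every entry of an element of $\Delta$ lies in $H$, and that $he_{ij}\in\overline\Delta$ for all $h\in H$ and $i,j\in I$. In particular, $Y\subseteq H$.

Let $E'$ be the image of $H\cap O$ in $O/tO=E$. It is a subring containing $F$ and $Y$. We claim that it is a division ring.

Let $h\in H\cap O$ with $h\notin tO$. Choose $d\in\Delta$ such that
$$d-he_{oo}\in U(\{o\},1).$$
Then $d$ has entries in $O$, it is diagonal modulo $t$, and $d_{oo}\equiv h\pmod t$.

There is a finite set $\Sigma_0\subseteq\Sigma$ such that $d$ lies in the division ring generated by $F$ and the $T_s$ with $s\in\Sigma_0$. Let $E_0$ be the division subring of $E$ generated by $F$ and the indeterminates $y_{s,i,j}$ with $s\in\Sigma_0$. If a unit of $\mathcal A$ has all its entries in $E_0((t))$, then so does its inverse. Hence all entries of $d$ lie in $E_0((t))$.

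Choose $n$ so that $s=(\{o\},n,0)\notin\Sigma_0$. For $i\neq o$, we have $y_{s,i,i}\notin E_0$. Indeed, the automorphism of $E$ that adds $1$ to $y_{s,i,i}$ and fixes the other indeterminates is the identity on $E_0$.

Put $d'=d+T_s\in\Delta$. This matrix has entries in $O$ and is diagonal modulo $t$. Its diagonal entries are non-zero modulo $t$: the entry at $o$ is congruent to $h$, and the entry at $i\neq o$ is $d_{ii}+y_{s,i,i}$. So the inverse of $d'$ has entries in $O$, and its $(o,o)$ entry is congruent to $h^{-1}$ modulo $t$. That entry lies in $H$, which proves the claim.

It follows that $E'=E$, that is, $O=(H\cap O)+tO$. Since $t\in H$, iteration gives $O=(H\cap O)+t^nO$ for all $n$. As $H$ is closed and contains $t^{-1}$, we conclude that $H=K$.

Thus $\overline\Delta$ contains all matrices over $K$ with finitely many non-zero entries. These are dense in $\mathcal A$, because $a-e_Dae_D\in U(D,n)$ for every support $D$ of $a$ and every $n$. ∎

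We denote the resulting algebra $\Delta\cap\Lambda$ by $R(F,I)$.

Proposition 2.4 also describes the left modules over this algebra. Transposition is an anti-isomorphism from $\mathcal A$ onto the corresponding ring over $E^{\mathrm{op}}$. It preserves the sets $U(D,n)$, and it takes $\Lambda$ onto the subring defined by the reversed order. So Proposition 2.4 applies to $R(F,I)^{\mathrm{op}}$, with $I^{\mathrm{op}}$ in place of $I$.

**Theorem 2.8.** *Let $F$ be a field and $\tau\geq 1$ an ordinal. There is an $F$-algebra $R$ of cardinality at most $\max(|F|,|\tau|,\aleph_0)$ such that*

*(i) $R$ is a left noetherian, left and right Ore domain;*

*(ii) $R/A$ is artinian for every non-zero right ideal $A$;*

*(iii) one of these modules $R/A$ is uniserial of length $\tau+1$.*

*If $\tau$ is infinite, then $R$ is not right noetherian. If $\tau$ is a regular infinite cardinal, then $R$ has a maximal right ideal that cannot be generated by fewer than $\tau$ elements.*

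*Proof.* Let $R=R(F,\tau)$. The bound on its cardinality follows from Lemma 2.6. By Lemma 2.7, Proposition 2.4 applies, so $R$ is a left and right Ore domain.

The initial segments of $\tau$ form a chain of type $\tau+1$. So $L$ is uniserial of length $\tau$, and in particular artinian. Proposition 2.4(iii) gives (ii).

The initial segments of $\tau^{\mathrm{op}}$ satisfy the ascending chain condition. By the left-hand version of Proposition 2.4, every proper cyclic left module is noetherian. So $R$ is left noetherian, and (i) holds.

Consider the proper cyclic module $X=x_0\Lambda/W_2$. By Lemma 2.3 and Proposition 2.4(iv), it is uniserial. Since $0$ is the least element of $\tau$, the module $x_0\Lambda/W_1$ is simple. So the maximal submodule of $X$ is $W_1/W_2\cong L$, and $X$ has length $\tau+1$. This proves (iii). If $\tau$ is infinite, then $X$ is not noetherian, so neither is $R_R$.

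Finally, the maximal right ideal $\{r\in R\mid x_0r\in W_1\}$ maps onto $W_1/W_2\cong L$. If $\tau$ is a regular infinite cardinal, then any set of fewer than $\tau$ elements of $L$ lies in a proper submodule $L_J$. ∎

## 3. $\Sigma$-injective hulls and Krull dimension

The modules $S_i$ are pairwise non-isomorphic. So although a proper cyclic module may have infinite length, each simple module occurs in it only finitely often. This is the property that answers problem (2).

**Lemma 3.1.** *Let $R=R(F,I)$. Let $Q$ be the injective hull of a simple $R$-module $S$, and let $X$ be a proper cyclic $R$-module. Then $\operatorname{Hom}_R(X,Q)$ has finite length as a left module over $\operatorname{End}_R(Q)$.*

*Proof.* The functor $\operatorname{Hom}_R(-,Q)$ is exact. By Proposition 2.4(iii), it is therefore enough to prove that $\operatorname{Hom}_R(L,Q)$ has finite length.

The image of a non-zero homomorphism to $Q$ contains $S$. So $\operatorname{Hom}_R(N,Q)=0$ whenever $N$ has no subquotient isomorphic to $S$. In particular, $\operatorname{Hom}_R(L,Q)=0$ unless $S\cong S_i$ for some $i$.

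If $S\cong S_i$, then $i$ is unique by Proposition 2.4(ii). Neither $L_{\{j\mid j<i\}}$ nor $L/L_{\{j\mid j\le i\}}$ has a subquotient isomorphic to $S$. Hence
$$\operatorname{Hom}_R(L,Q)\cong\operatorname{Hom}_R(S,Q).$$
The latter module is simple over $\operatorname{End}_R(Q)$, because $Q$ is injective. ∎

**Theorem 3.2.** *For every field $F$ and every infinite ordinal $\tau$, the algebra $R=R(F,\tau)$ is right CSI and is not right noetherian.*

*Proof.* By Theorem 2.8, only the first assertion needs proof.

The injective hull of $R_R$ is $\Delta$. The only annihilators of subsets of $\Delta$ are $0$ and $R$, so $\Delta$ is $\Sigma$-injective by Faith's criterion.

Any other cyclic module is artinian, so its injective hull is a finite direct sum of injective hulls of simple modules. It remains to show that the injective hull $Q$ of a simple module is $\Sigma$-injective.

Let $A_1\subseteq A_2\subseteq\cdots$ be annihilators of subsets of $Q$. We may assume that $A_1\neq0$. Put $Q_n=\{q\in Q\mid qA_n=0\}$. The $Q_n$ form a descending chain of $\operatorname{End}_R(Q)$-submodules of
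$$Q_1\cong\operatorname{Hom}_R(R/A_1,Q).$$
This chain terminates by Lemma 3.1. Since $A_n$ is the annihilator of $Q_n$, the original chain terminates too. ∎

Other linear orders give other chain conditions. Recall that the Krull dimension of a module is the deviation of its lattice of submodules. If $N$ is a submodule of $X$, then the dimension of $X$ is the maximum of the dimensions of $N$ and $X/N$; see [MR, Chapter 6].

**Theorem 3.3.** *Let $F$ be a field, and let $\alpha$ and $\beta$ be ordinals. There is an $F$-algebra which is a left and right Ore domain of right Krull dimension $\alpha+1$ and left Krull dimension $\beta+1$.*

*Proof.* Suppose that the chain of initial segments of $I$ has deviation $\delta$. We first show that $R=R(F,I)$ has right Krull dimension $\delta+1$.

By Proposition 2.4(ii), $L$ has Krull dimension $\delta$. By part (iii) of that proposition, every proper cyclic module has dimension at most $\delta$. So the dimension of $R_R$ is at most $\delta+1$. By part (iv), there is $a\neq0$ such that $R/aR$ has dimension exactly $\delta$. All factors of the chain $R\supset aR\supset a^2R\supset\cdots$ are isomorphic to $R/aR$. So the dimension of $R_R$ is exactly $\delta+1$.

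Next, the chain $(\omega^\alpha+1)^{\mathrm{op}}$ has deviation $\alpha$. This is clear for $\alpha=0$, and we proceed by induction. In a non-decreasing sequence of ordinals at most $\omega^\alpha$, all but at most one of the successive differences are finite sums of powers $\omega^\xi$ with $\xi<\alpha$. This gives the upper bound. The sequences $(\omega^\xi\cdot n\mid n<\omega)$, for $\xi<\alpha$, give the lower bound.

Now take the ordered sum
$$I=(\omega^\alpha)^{\mathrm{op}}+\omega^\beta .$$
Its initial segments form the chain $(\omega^\alpha+1)^{\mathrm{op}}$ followed by a well-ordered chain. This has deviation $\alpha$. For $I^{\mathrm{op}}$ the roles of $\alpha$ and $\beta$ are exchanged. The first part of the proof, applied on both sides, gives the result. ∎

The algebra $R(F,I)$ is noetherian on both sides only when $I$ is finite. So Theorem 3.3 does not decide whether the two Krull dimensions of a two-sided noetherian ring can differ.

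## 4. A counterexample formed by additive polynomials

For a chain of length $\omega$, free fields can be avoided. We again define the ring as the stabilizer of a chain of subspaces, this time inside a skew polynomial ring. The construction is an infinite version of Robson's iterated idealizers [Ro]. It is independent of Sections 2 and 3.

Let $p$ and $\ell$ be distinct primes. Let $k_n$ be the field with $p^{\ell^n}$ elements, and put $k=\bigcup_{n<\omega}k_n$. Let $\Pi$ be the ring of polynomials $\sum x^ic_i$ over $k$, with the rule $cx=xc^p$. It is a principal left and right ideal domain, and its proper cyclic modules have finite length.

The field $k$ is a right $\Pi$-module under
$$u\cdot x^ic=u^{p^i}c .$$
This module is simple and isomorphic to $\Pi/(x-1)\Pi$. Define
$$R=\{a\in\Pi\mid k_n\cdot a\subseteq k_n\text{ for all }n<\omega\}.$$

Let $\Pi_n$ be the subring of polynomials with coefficients in $k_n$. The element $z_n=x^{\ell^n}-1$ is central in $\Pi_n$. By the linear independence of field automorphisms and a dimension count, the action on $k_n$ induces an isomorphism
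$$\Pi_n/z_n\Pi_n\cong\operatorname{End}_{\mathbb F_p}(k_n).$$
The ring $\Pi_n$ preserves $k_m$ for all $m\geq n$. So $R\cap\Pi_n$ is the full preimage of the stabilizer of the flag $k_0\subset\dots\subset k_n$. In particular, $z_n\Pi_n\subseteq R$.

**Theorem 4.1.** *The countable domain $R$ satisfies the right restricted minimum condition and is not right noetherian. It is the union of a chain of noetherian rings that are module-finite over their centres.*

*Proof.* The ring $\Pi_n$ is a finitely generated module over the central subring $\mathbb F_p[z_n]$, and hence so is $R\cap\Pi_n$. This gives the last assertion.

The description of $R\cap\Pi_n$ shows that the proper non-zero $R$-submodules of $k$ are exactly the $k_n$. So $k$ is artinian over $R$, and it is not finitely generated.

First, we show that every simple $\Pi$-module $X\not\cong k$ is simple over $R$. Let $0\neq v\in X$. For large $n$, the element $v$ is annihilated by a non-zero element of $\Pi_n$, so $v\Pi_n$ is finite. Suppose that $z_n$ has a non-zero kernel on $v\Pi_n$. This kernel is a module over $\operatorname{End}_{\mathbb F_p}(k_n)$, so it contains a copy of $k_n$, and hence an element $w\ne0$ with $wx=w$. Then $X$ is an image of $\Pi/(x-1)\Pi\cong k$, a contradiction. So $z_n$ acts bijectively on $v\Pi_n$, and
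$$v\Pi_n=vz_n\Pi_n\subseteq vR .$$
Therefore $vR=X$. It follows that every $\Pi$-module of finite length is artinian over $R$.

Next, let $0\neq a\in R$, say $a\in\Pi_h$. The left module $\Pi_h/\Pi_ha$ is finite, so it is annihilated by a non-zero element $g\in\mathbb F_p[z_h]$. Then $g\in\Pi_ha$, so $k_n\cdot g\subseteq k_n\cdot a$ for all $n\ge h$.

Choose $m\geq h$ so that no root of the polynomial $g\in\mathbb F_p[x]$ is a root of unity of $\ell$-power order greater than $\ell^m$. Let $n\geq m$. By the normal basis theorem,
$$k_n/k_m\cong\mathbb F_p[x]/(z_n/z_m)$$
as $\mathbb F_p[x]$-modules. Since $\ell\neq p$, the polynomial $z_n$ is separable, so $g$ is coprime to $z_n/z_m$. Thus $g$ acts bijectively on $k_n/k_m$, and
$$k_n=k_n\cdot a+k_m\qquad\text{for all }n\ge m.\tag{$**$}$$

Put $B_a=\{r\in\Pi\mid ar\in R\}$. This is a right $R$-module containing $R$. The action on $k$ defines an $R$-homomorphism
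$$B_a\longrightarrow\bigoplus_{j\le m}\operatorname{Hom}_{\mathbb F_p}(k_j,\,k/k_j).$$
An element of its kernel preserves $k_j$ for all $j\le m$. By $(**)$, it also preserves $k_n$ for all $n\geq m$. So the kernel is $R$. The target is a finite direct sum of quotients of $k$, so it is artinian. Hence $aB_a/aR\cong B_a/R$ is artinian.

On the other hand, $aB_a=a\Pi\cap R$. So $R/aB_a$ embeds in $\Pi/a\Pi$, which is artinian over $R$. Therefore $R/aR$ is artinian, and the restricted minimum condition holds.

Finally, take $a=x-1$. For $w\in k_n$, put
$$r=(1+x+\dots+x^{\ell^n-1})w .$$
Then $ar=z_nw\in R$, so $r\in B_a$. Moreover, $r$ takes the element $1\in k$ to $\ell^nw$. Since $\ell\neq p$, evaluation at $1$ maps $B_a$ onto $k$. So the right ideal $aB_a\cong B_a$ of $R$ is not finitely generated. ∎

## References

[CK] V. Camillo and G. Krause, problem in the list of open problems in *Ring Theory* (Proc. Conf., Park City, Utah, 1971), R. Gordon (ed.), Academic Press, New York, 1972.

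[Ch] A. W. Chatters, The restricted minimum condition in Noetherian hereditary rings, *J. London Math. Soc.* (2) 4 (1971), 83–87.

[Co] I. S. Cohen, Commutative rings with restricted minimum condition, *Duke Math. J.* 17 (1950), 27–42.

[C1] P. M. Cohn, Cyclic Artinian modules without a composition series, *J. London Math. Soc.* (2) 55 (1997), 231–235.

[C2] P. M. Cohn, *Free Ideal Rings and Localization in General Rings*, Cambridge University Press, 2006.

[CS] P. M. Cohn and A. H. Schofield, Two examples of principal ideal domains, *Bull. London Math. Soc.* 17 (1985), 25–28.

[F1] C. Faith, Rings with ascending condition on annihilators, *Nagoya Math. J.* 27 (1966), 179–191.

[F2] C. Faith, When cyclic modules have $\Sigma$-injective hulls, *Comm. Algebra* 31 (2003), 4161–4173.

[H] B. Hartley, Uncountable Artinian modules and uncountable soluble groups satisfying Min-n, *Proc. London Math. Soc.* (3) 35 (1977), 55–75.

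[JST] S. K. Jain, A. K. Srivastava and A. A. Tuganbaev, *Cyclic Modules and the Structure of Rings*, Oxford University Press, 2012.

[MR] J. C. McConnell and J. C. Robson, *Noncommutative Noetherian Rings*, Wiley, Chichester, 1987.

[O] A. J. Ornstein, Rings with restricted minimum condition, *Proc. Amer. Math. Soc.* 19 (1968), 1145–1150.

[Re] I. Reiner, *Maximal Orders*, Academic Press, London, 1975.

[Ro] J. C. Robson, Idealizers and hereditary Noetherian prime rings, *J. Algebra* 22 (1972), 45–81.

[Sh] A. Shamsuddin, Rings with Krull dimension one, *Comm. Algebra* 26 (1998), 2147–2158.

[ST] S. Shelah and J. Trlifaj, Spectra of the $\Gamma$-invariant of uniform modules, *J. Pure Appl. Algebra* 162 (2001), 367–379.

[W] D. B. Webber, Ideals and modules of simple Noetherian hereditary rings, *J. Algebra* 16 (1970), 239–242.
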